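\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Per{\mathrm{Per}}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\code[1]{\langle #1\rangle}
\newcommand\aev{\emph{a.e.}}

\title{A lattice criterion for stable limit sets of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which mixing sofic shifts factor onto their own minimal
right-resolving cover. Besides the obvious condition on periodic points there is
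exactly one obstruction: the adjacency matrix of the cover must be nilpotent
modulo the lattice spanned by the domains of the synchronizing words. When the
inverse zeta function of the cover is irreducible, the same criterion decides
whether the shift has any factor of finite type with the same entropy.

For cellular automata, this gives an explicit and decidable description of the
stable limit sets reached by a right-continuing almost-everywhere map. It
extends Maass' theorem on shifts of almost finite type. For instance, every
sofic $\beta$-shift is a stable limit set. The strictly sofic ones have no
right-closing almost-everywhere factor map onto a subshift of finite type, which
gives negative answers to three questions of Ballier.
\end{abstract}

The limit set of a cellular automaton is the intersection of the images of its
iterates, and the automaton is \emph{stable} when this intersection is one of
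the images. Which subshifts are stable limit sets? The problem goes back to
Maass~\cite{maass} and is Section~16 of Boyle's list~\cite{boyleop}. A stable
limit set is a factor of a fullshift, hence a mixing sofic shift. Maass proved
that conversely every factor of a fullshift which is of almost finite type (AFT)
is a stable limit set. The examples of~\cite{maass} and of Ballier, Guillon and
Kari~\cite{bgk} are all weakly conjugate to a subshift of finite type (SFT),
meaning that there are factor maps in both directions. This suggested the
following statement.

\begin{conj}[\cite{bgk}]\label{conj:bgk}
Every stable limit set is weakly conjugate to an SFT.
\end{conj}

Ballier~\cite{ballier} identified the class to which these examples belong. He
proved that a factor $X$ of a fullshift is the limit set of a stable automaton
that is right-continuing almost-everywhere if and only if $X$ factors onto its
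minimal right-resolving cover $\Sigma_R$. This leaves the question of when a
factor map $X\to\Sigma_R$ exists. The entropies are equal, so the theorems of
Boyle~\cite{boylelow} and Krieger~\cite{kriegerimages} on lower entropy factors
do not apply. Ashley~\cite{ashley} constructed such a map when $X$ is AFT and
the periodic points allow it. In the other direction, Trow and
Williams~\cite{tw} found algebraic constraints on equal entropy factors of sofic
shifts, and with them sofic shifts of entropy $\log n$ that do not factor onto
the full $n$-shift.

We answer this question for all mixing sofic shifts. Let $Q$ be the set of
states of $\Sigma_R$ and $A$ its adjacency matrix. To each synchronizing word
associate the indicator vector of the states from which it can be read, and let
$D\subseteq\Z^Q$ be the group generated by these vectors. We prove
(Theorem~\ref{thm:main}) that $X$ factors onto $\Sigma_R$ if and only if the
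condition on periodic points holds and
\begin{equation}\tag{L}
A^n\Z^Q\subseteq D\quad\text{for some }n.
\end{equation}
Ballier's class therefore consists of the mixing sofic shifts that satisfy (L)
and whose cover has a fixed point (Corollary~\ref{cor:ca}). If $\det(I-tA)$ is
irreducible, the criterion also decides whether $X$ is weakly conjugate to any
SFT at all (Corollary~\ref{cor:irred}). We do not characterize all stable limit
sets, and we do not settle Conjecture~\ref{conj:bgk}.

Section~\ref{sec:defs} fixes the definitions. In Section~\ref{sec:nec} we show
that (L) is necessary, by an argument in the tradition of
Kitchens~\cite{kitchens} and of~\cite{tw}. The main work is sufficiency. The
earlier constructions produce right-closing almost-everywhere maps, and such a
map need not exist under (L). Section~\ref{sec:left} uses (L) to build a
\emph{left}-closing map on the cover, and Section~\ref{sec:right} composes it
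with right-closing ones so that the composition descends to $X$.
Section~\ref{sec:ex} gives examples and answers Questions~4 and~5
of~\cite{ballier}, as well as the first half of its Question~2.

\section{Definitions and basic results}\label{sec:defs}

We refer to~\cite{lm} for the standard facts of symbolic dynamics. Statements
of~\cite{ballier} are numbered as in its arXiv version.

\subsection*{Closing and continuing maps}
A \emph{sliding block code} is a continuous shift-commuting map between
subshifts, and a \emph{factor map} is one that is onto. We write
$\Per(X)\to\Per(Y)$ if the period of each periodic point of $X$ is a multiple of
the period of some periodic point of $Y$.

A sliding block code is \emph{right-closing} if it is injective on each class of
left-asymptotic points. It is \emph{right-closing almost-everywhere} (\aev) if
this holds for the classes of left-transitive points. \emph{Left-closing} is
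defined symmetrically. A closing map on an SFT is finite-to-one, and a proper
subshift of an irreducible sofic shift has smaller entropy. Hence a closing map
from an irreducible SFT to itself is onto.

A factor map $f:X\to Y$ is \emph{right-continuing with retract $n$} if, whenever
$f(x)$ and $y\in Y$ agree on $(-\infty,n]$, some preimage of $y$ agrees with $x$
on $(-\infty,0]$. It is \emph{right-continuing \aev} if this holds, for some
$n$, for all left-transitive $y$.

\subsection*{Cellular automata}
A \emph{cellular automaton} is a sliding block code $f$ from a fullshift to
itself. It is \emph{stable} if the image of some $f^n$ equals the limit set. It
is called right-continuing \aev\ if $f^n$, as a map from the fullshift onto the
limit set, has this property.

\begin{theorem}[{\cite[Corollary~3.3]{ballier}}]\label{thm:ballier}
A subshift is the limit set of a right-continuing \aev\ stable cellular
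automaton if and only if it is a factor of a fullshift and is weakly conjugate
to its minimal right-resolving cover.
\end{theorem}

\subsection*{The lattice condition}
Let $\Gamma$ be an irreducible right-resolving labelled graph, with set of
states $Q$ and adjacency matrix $A$. For a word $w$, let $d_w\in\{0,1\}^Q$ be
the column vector indicating the states from which $w$ can be read. The word $w$
is \emph{synchronizing} if it labels some path and all paths labelled $w$ end in
the same state. Let $D$ be the subgroup of $\Z^Q$ generated by the $d_w$ with
$w$ synchronizing. As $Ad_w=\sum_a d_{aw}$, we have $AD\subseteq D$. So (L) says
that $A$ is nilpotent on the finitely generated abelian group $\Z^Q/D$. The
finitely many generators of $D$ are given by the subset construction, and (L) is
therefore decidable.

For a prime field $F$, let $D_F\subseteq F^Q$ be the span of these generators
and put
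\[ c_F(t)=\det\bigl(I-tA|_{D_F}\bigr)\in F[t]. \]
This polynomial divides $\det(I-tA)$.

\begin{prop}\label{prop:fields}
Condition \textup{(L)} holds if and only if $c_F(t)=\det(I-tA)$ in $F[t]$ for
every finite prime field $F$.
\end{prop}

\begin{proof}
Let $G=\Z^Q/D$. The equality over $\Z/q\Z$ says that $A$ is nilpotent on $G/qG$,
so it follows from (L). Suppose that it holds for all primes $q$. The
characteristic polynomial of $A$ on $G$ modulo torsion is then a power of the
variable modulo every prime, so a power of $A$ maps $G$ into its torsion
subgroup. If $e$ is the exponent of that subgroup, a power of $A$ also maps $G$
into $eG$, which is torsion-free. Hence $A$ is nilpotent on $G$.
\end{proof}

For a mixing sofic shift $X$, these notions refer to its minimal right-resolving
presentation, the \emph{Fischer graph}. The edge shift $\Sigma_R$ of this graph
is mixing, and $\pi_R:\Sigma_R\to X$ denotes the labelling.

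\subsection*{Recoding}
For $k\geq1$ define a graph $\Gamma^{[k]}$ as follows. Its states are the pairs
$(p,u)$, where $u$ is a word of length $k$ labelling a path that ends in $p$. An
edge from $p$ to $p'$ labelled $a$ gives an edge from $(p,u)$ to $(p',u')$,
where $u'$ consists of the last $k$ letters of $ua$. This edge is labelled $u'$.
The graph $\Gamma^{[k]}$ is right-resolving, it presents the $k$-block shift,
and its edge shift is conjugate to that of $\Gamma$.

\begin{lemma}\label{lem:recode}
The graphs $\Gamma$ and $\Gamma^{[k]}$ have the same polynomials $\det(I-tA)$
and $c_F(t)$. If $k$ is at least the length of a synchronizing word, then
$\Gamma^{[k]}$ has a state $h$ and a letter $\#$ such that the edges labelled
$\#$ are exactly the edges ending in $h$.
\end{lemma}

\begin{proof}
Let $Q',A',D'$ refer to $\Gamma^{[k]}$, and embed $\Z^Q$ in $\Z^{Q'}$ by
$(\iota f)(p,u)=f(p)$. Then $A'\iota=\iota A$ and
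$A'^k\Z^{Q'}\subseteq\iota\Z^Q$. A non-empty word of $k$-blocks corresponds to a
word $xw$ with $|x|=k-1$, and one is synchronizing if and only if the other is.
Its vector $d'_{x,w}$ has entry $d_w(p)$ at $(p,u)$ if $u$ ends with $x$, and
entry $0$ otherwise. Hence $\iota d_w=\sum_x d'_{x,w}$ and
$A'^kd'_{x,w}=\iota Ad_{xw}$. This gives $\iota D\subseteq D'$ and
$A'^kD'\subseteq\iota D$, and the first assertion follows. For the second, take
for $\#$ a synchronizing word of length $k$.
\end{proof}

\subsection*{Exchanging paths}
For a finite family $\mc F$ of paths in a graph with edge shift $\Sigma$, let
$\Sigma[\mc F]$ be the SFT of the points in which no path of $\mc F$ occurs. We
use the usual marker automorphisms in the following form.

\begin{lemma}\label{lem:exchange}
Let $\mc F,\mc G,\mc H$ be disjoint finite families of paths such that two
distinct occurrences of their members never overlap. Suppose given a bijection
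between $\mc F$ and $\mc G$ that preserves lengths and endpoints. Replacing each
occurrence of a member of $\mc F\cup\mc G$ by its partner is then an
automorphism of $\Sigma$, and it maps $\Sigma[\mc G,\mc H]$ onto
$\Sigma[\mc F,\mc H]$.
\end{lemma}

\begin{proof}
An occurrence in the image that meets a replaced path coincides with it, and any
other occurrence was already present. So the map is an involution which
exchanges the occurrences of $\mc F$ and $\mc G$ and preserves those of $\mc H$.
\end{proof}

\subsection*{Extending right-closing maps}

\begin{theorem}[Ashley \cite{ashley}]\label{thm:ashley}
Let $\Sigma$ and $Y$ be mixing SFTs such that there is a right-closing factor
map from $\Sigma$ onto $Y$. Then every right-closing sliding block code from an
SFT $W\subseteq\Sigma$ into $Y$ extends to a right-closing factor map from
$\Sigma$ onto $Y$.
\end{theorem}

The next lemma combines Boyle's covering lemma~\cite{boylelow} with Krieger's
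embedding theorem~\cite{krieger}. We recall the covering construction because we
need to know that it is right-closing.

\begin{lemma}\label{lem:closing}
Let $Y$ be a mixing SFT and $Z$ a subshift of smaller entropy with
$\Per(Z)\to\Per(Y)$. Then there is a right-closing sliding block code $Z\to Y$.
\end{lemma}

\begin{proof}
Take an orbit of $Y$ of period $j$ and a multiple $k$ of $j$. Present $Y$ as an
edge shift in which this orbit is a cycle $c$ with distinct vertices. Choose two
paths $w_1\neq w_2$ of equal length that end with the same edge, an edge outside
$c$ which ends on $c$. Number the edges of $c$ modulo $j$, starting from that
vertex. Call a maximal subpath made of edges of $c$ a \emph{run}.

Let $\hat Y$ consist of the points of $Y$ in which each run is either unmarked
or carries a counter modulo $k$. The counter increases by one at each step and
agrees modulo $j$ with the number of the edge. A run that has a first edge is
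marked exactly when it is preceded by $w_1$, and its counter then starts at $0$.
Then $\hat Y$ is an SFT and the projection $\hat Y\to Y$ is right-closing. It is
irreducible, since a left-infinite run can be cut far to the left and preceded
by $w_1$ or $w_2$. Its periodic orbits are those of $Y$ and one more, of period
$k$. In particular it is mixing.

For all large $k$, the shift $Y$ has at least as many points of least period $k$
as $Z$. After finitely many applications of the construction this holds for all
$k$. Krieger's theorem then embeds $Z$ in the resulting mixing SFT.
\end{proof}

\section{Equal entropy factors of finite type}\label{sec:nec}

In this section we show that the polynomials $c_F$ constrain the factors of
finite type of a sofic shift (Lemma~\ref{lem:divides}), and we deduce that (L)
is necessary (Corollary~\ref{cor:nec}).

\begin{lemma}\label{lem:divides}
Let $X$ be a mixing sofic shift that factors onto an irreducible edge shift $Y$
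of the same entropy, with adjacency matrix $A_Y$. Then $\det(I-tA_Y)$ divides
$c_F(t)$ for every prime field $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:recode} we may replace the Fischer graph by a graph $\Gamma$
that has a letter $\#$ as in that lemma, and such that the factor map is a
one-block map on its labels. For an edge $e$ of $Y$, let $M_e$ be the adjacency
matrix of the edges of $\Gamma$ sent to $e$. Let $E_e$ be the matrix unit from
the origin of $e$ to its end, indexed by the set $Q_Y$ of vertices of $Y$.
Extend both notations multiplicatively to words. Each $M_e$ is a sum of
adjacency matrices of single labels, so it preserves $D$.

The induced map from the edge shift of $\Gamma$ onto $Y$ is finite-to-one, so it
sends the Parry measure to the Parry measure. In terms of normalized left and
right Perron vectors this reads
\[ l\,M_w\,r=l_Y\,E_w\,r_Y\qquad\text{for all words }w. \]
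The $E_w$ span the full matrix algebra and $l_Y,r_Y$ are positive. Hence any
non-commutative polynomial that vanishes on the $M_e$ vanishes on the $E_e$.
Thus $\Q^{Q_Y}$ is a simple module over the $\Q$-algebra generated by the $M_e$,
and so it is a composition factor of the faithful module $\Q^Q$. Intersecting a
composition series with $\Z^Q$ gives two saturated invariant sublattices whose
quotient is a lattice in $\Q^{Q_Y}$. This lattice is invariant under all matrix
units, so it is a multiple of $\Z^{Q_Y}$. It follows that the simple module
$F^{Q_Y}$ is a composition factor of $F^Q$, for every $F$.

The points without $\#$ form a subshift of smaller entropy, which cannot map
onto $Y$. So there is a path $w$ of $Y$ all of whose preimages contain $\#$.
Their labels are synchronizing, whence $M_wF^Q\subseteq D_F$. Since $E_w\neq0$,
the module $F^{Q_Y}$ is not a composition factor of $F^Q/D_F$. It is therefore
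one of $D_F$. Finally, $A=\sum_eM_e$ acts on it as $\sum_eE_e=A_Y$.
\end{proof}

Taking $Y=\Sigma_R$ and applying Proposition~\ref{prop:fields} gives:

\begin{cor}\label{cor:nec}
A mixing sofic shift that factors onto its minimal right-resolving cover
satisfies \textup{(L)}.
\end{cor}

\section{A left-closing map on the cover}\label{sec:left}

In this section we prove Lemma~\ref{lem:left}, which is the only place where we
use (L) as a hypothesis. Two distinct paths with the same label stay apart for
an infinite time, during which they do not read $\#$, and then they merge. We
enlarge the graph so that every state has a new way of leaving such a stretch.
We then arrange that merging paths never use certain of these new ways out. The
next section will make use of this free space.

Let $X$ be a mixing sofic shift satisfying (L), of entropy $\log\lambda$. From
now on $\Gamma$ is the recoded graph of Lemma~\ref{lem:recode}, with its state
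$h$ and its letter $\#$, and $\Sigma$ is its edge shift. It still satisfies (L).

\subsection*{Returns and codes}
An edge of $\Gamma$ is \emph{plain} if it is not labelled $\#$, and a path is
plain if all its edges are. Let $B$ be the adjacency matrix of the plain edges.
For each state $p$ fix a plain path $\rho_p$ from $h$ to $p$, with $\rho_h$
empty. A \emph{return} is a plain path from $h$ followed by a $\#$-edge. If
there are only finitely many returns, then $\pi_R$ is a conjugacy and the
theorems of Section~\ref{sec:right} are trivial. We assume that there are
infinitely many.

The spectral radius of $B$ is less than $\lambda$. Fix
$1<\beta<\gamma<\lambda$ and $C$ such that there are at most $C\beta^j$ plain
paths of length $j$. The lengths of the returns are coprime, and
$\sum\lambda^{-|\omega|}=1$ when $\omega$ ranges over the returns. So there is a
finite set $S$ of returns with coprime lengths and
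$\sum_{\omega\in S}\gamma^{-|\omega|}>1$. Choose two further returns $s\neq s'$
outside $S$. The returns in $S\cup\{s,s'\}$ are called \emph{short}, and $\ell$
is their maximal length.

A \emph{code} is a path $sus'$ with $u\in S^*$. Two occurrences of codes that
overlap coincide. By the renewal theorem there is $j_0$ such that, for each
$j\geq j_0$, there are at least $\gamma^j$ elements of $S^*$ of length $j$ and
at least $\gamma^j$ codes of length $j$.

\subsection*{New edges}
A \emph{new edge of length $j$} from $p$ to $h$ is a chain of $j$ edges through
new vertices, labelled by new letters. We shall obtain a right-resolving graph
$\Gamma^+$ from $\Gamma$ by adding two kinds of new edges:
\begin{itemize}
\item one \emph{$y$-edge} $y_p$ from each state $p$, all with the same length
$m$ and the same label;
\item finitely many \emph{$z$-edges}, described below.
\end{itemize}
New edges are not plain. Thus the non-plain edges are exactly those that end in
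$h$. We write $y$ for $y_p$ when $p$ is clear from the context, and $\Sigma^+$
for the edge shift of $\Gamma^+$.

\begin{lemma}\label{lem:left}
There are such a graph $\Gamma^+$, a finite family $\mc F$ of paths that all
contain $s$, and a factor map $\Psi$ from $\Sigma$ onto
$\Sigma'=\Sigma^+[\mc F]$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\Sigma'$ is conjugate to $\Sigma$.
\item[\textup{(ii)}] If $\alpha\neq\alpha'$ in $\Sigma$ have the same label,
then $\Psi(\alpha)$ and $\Psi(\alpha')$ have the same label. Either both are
plain, or both have a first non-plain edge. That edge is a $\#$-edge, a
$z$-edge, or a $y$-edge followed by $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A signed count of plain paths.}
A synchronizing word can be extended to the right until it contains $\#$ without
changing its vector, and $d_{v\#u}$ is $d_{v\#}$ or $0$. So $D$ is generated by
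the $d_{v\#}$ with $v$ free of $\#$. The columns of $A^n-B^n$ lie in $D$. By
(L), for some $n$ we can thus write $B^n$ as a finite sum $\sum_vd_{v\#}\,n_v$
with integer row vectors $n_v$. Multiply this by $B^\ell$ on the left, using
$Bd_{v\#}=\sum_{a\neq\#}d_{av\#}$, and by a power of $B$ on the right. For every
large $K$ we obtain
\begin{equation}\label{eq:signed}
B^K=\sum_{\tau\in T^+}d_{v_\tau\#}\,e_{p_\tau}^{\mathsf T}
   -\sum_{\tau\in T^-}d_{v_\tau\#}\,e_{p_\tau}^{\mathsf T},
\end{equation}
where $e_p$ is the basis vector of the state $p$ and the disjoint index sets
$T^\pm$ have $O(\beta^K)$ elements. The words $v_\tau$ are free of $\#$, have
length at least $\ell$, and lie in a finite set independent of $K$. Write
$\rho_\tau$ for $\rho_{p_\tau}$.

Fix $m\geq j_0$ with $\gamma^m\geq2C$. We choose pairwise distinct codes as
follows:
\[
\begin{array}{lll}
\code\omega & \text{of length }|\omega|+m,
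  & \text{for each plain path $\omega$ from $h$ with }0\leq|\omega|<K;\\[2pt]
\code\tau & \text{of length }K+m-|v_\tau|-1, & \text{for }\tau\in T^+;\\[2pt]
b_\tau & \text{of length }K-m-|\rho_\tau|, & \text{for }\tau\in T^+;\\[2pt]
a_\tau & \text{of length }K-|v_\tau|-1-|\rho_\tau|, & \text{for }\tau\in T^-.
\end{array}
\]
The first line uses at most half of the codes of each length. The others need
$O(\beta^K)$ codes of length $K-O(1)$. So the choice is possible for large $K$,
which we now fix.

Consider the pairs $(\tau,p)$ with $d_{v_\tau\#}(p)=1$, and let $[\tau,p]$ be
the path from $p$ labelled $v_\tau\#$. Define paths of length $K$ from $p$ to
$p_\tau$ by
\[
P(\tau,p)=y_p\,b_\tau\,\rho_\tau\quad(\tau\in T^+),\qquad
N(\tau,p)=[\tau,p]\,a_\tau\,\rho_\tau\quad(\tau\in T^-).
\]
Let $\mc P$ and $\mc N$ be these two families, and $\mc B$ the family of plain
paths of length $K$. We call the members of $\mc P\cup\mc N\cup\mc B$
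\emph{blocks}. Identity \eqref{eq:signed} says that, between any two states,
$\mc P$ has as many members as $\mc B\cup\mc N$. So there is an involution
$\kappa$ of the set of blocks that preserves endpoints and exchanges $\mc P$
with $\mc B\cup\mc N$.

For each pair $(\tau,p)$ with $\tau\in T^-$, add a $z$-edge $z_{\tau,p}$ of
length $K+m$ from $p$, with a label that depends only on $\tau$. This defines
$\Gamma^+$.

\medskip
\emph{The conjugacy.}
Let $\mc Z$ be the family of $z$-edges, and put
\[
\mc C=\{\code\omega\},\qquad \mc Y=\{\omega y\},\qquad
\mc V=\{[\tau,p]\code\tau:\tau\in T^+\},
\]
with $\omega$ as in the list of codes. Let $\mc By$ and $\mc Ny$ consist of the
members of $\mc B$ and $\mc N$ followed by a $y$-edge.

Cut a path at its visits to $h$, and call the parts \emph{pieces}. A piece is
\emph{long} if it ends with a $\#$-edge and has at least $\ell$ plain edges. A
long piece is not a short return. Each $[\tau,p]$ is the end of a long piece.

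\begin{claim}\label{claim:overlap}
Distinct occurrences of members of $\mc C,\mc Y,\mc By,\mc Z$ do not overlap.
The same holds for $\mc C,\mc V,\mc Ny,\mc By,\mc Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:overlap}]
Two overlapping occurrences meet a common piece, and both contain its last edge.
If this piece is a short return, they contain the same code. If it is long, they
contain the same code right after it. In both cases the code determines the
family, the length and the position of the occurrence. If the piece ends with a
$z$-edge, both occurrences are that edge. If it ends with a $y$-edge, both end
there. They are then both in $\mc By$ if the piece has at least $K$ plain edges.
Otherwise they are both in $\mc Y$ for the first list, and both in $\mc Ny$ for
the second. In all cases they coincide.
\end{proof}

Lemma~\ref{lem:exchange} therefore applies to the three exchanges
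\[
\chi_1:\ \code\omega\leftrightarrow\omega y,\qquad
\chi_2:\ N(\tau,p)\,y\leftrightarrow z_{\tau,p},\qquad
\chi_3:\ [\tau,p]\code\tau\leftrightarrow\kappa(P(\tau,p))\,y .
\]
Every $y$-edge ends an occurrence of $\mc Y$ or of $\mc By$. We thus get
conjugacies
\[
\Sigma=\Sigma^+[\mc Y,\mc By,\mc Z]
\xrightarrow{\chi_1}\Sigma^+[\mc C,\mc By,\mc Z]
\xrightarrow{\chi_2}\Sigma^+[\mc C,\mc By,\mc Ny]
\xrightarrow{\chi_3}\Sigma^+[\mc C,\mc V].
\]
Put $\mc F=\mc C\cup\mc V$ and $\chi=\chi_3\chi_2\chi_1$. This proves (i).

\medskip
\emph{The left-closing map.}
For $x\in\Sigma'$, call a position $t$ \emph{active} if a $y$-edge starts at $t$
and $x_{[t-K,t)}$ is a block. The interval $[t-K,t)$ is the \emph{window} of
$t$. A block contains no $y$-edge, except possibly as its first edge, so the
windows are disjoint. Let $\psi(x)$ be obtained by applying $\kappa$ in every
window.

\begin{claim}\label{claim:psi}
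The map $\psi$ is a left-closing factor map from $\Sigma'$ onto itself.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:psi}]
In $\psi(x)$, each window is followed by a $y$-edge or by another window. Each
block begins with a $y$-edge or with $\ell$ plain edges. Hence the only short
returns of $\psi(x)$ that meet a window belong to codes $a_\tau$ or $b_\tau$. A
path of $\mc F$ contains no $y$-edge, so if it meets a window then it ends in a
window. Its final code would then be some $a_\tau$ or $b_\tau$, which is false.
It cannot avoid the windows either, because $x\in\Sigma'$. So
$\psi(x)\in\Sigma'$.

Let $x,x'$ be right-asymptotic with the same image. If they have the same active
positions, they are equal. Otherwise, let $t$ be the largest position that is
active for only one of them, say for $x$. The later active positions are common,
and their windows lie in $[t,\infty)$. So $x$ and $x'$ agree on $[t,\infty)$,
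and a $y$-edge of $x'$ starts at $t$. Moreover, the common image has a block on
$[t-K,t)$.

Suppose that a $y$-edge of $x'$ starts in $(t-K,t)$. The last such edge lies in
no window of $x'$, so it appears in the image, which is impossible inside a
block. Hence no window of $x'$ meets $[t-K,t)$. But then $x'$ agrees with the
image on this interval, and $t$ is active for $x'$, a contradiction. So $\psi$
is left-closing, and therefore onto.
\end{proof}

\emph{Paths with the same label.}
Put $\Psi=\psi\chi$, and let $\alpha\neq\alpha'$ have the same label. If they
are plain, $\Psi$ fixes them. Otherwise, since $\Gamma$ is right-resolving and
$\#$ is synchronizing, they have a first $\#$-edge and coincide after it. The
exchange $\chi_1$ acts only after this edge, and in the same way on both paths.
An occurrence of $\mc Ny$ or $\mc V$ that does not lie after this edge begins
with a path $[\tau,p]$ ending with it. The other path then has such an
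occurrence at the same place, beginning with some $[\tau,p']$.

So $\chi(\alpha)$ and $\chi(\alpha')$ begin with left-infinite plain paths that
have the same label. They continue in one of three ways, after which they
coincide:
\begin{enumerate}
\item[(a)] with the original $\#$-edges;
\item[(b)] with $z_{\tau,p}$ and $z_{\tau,p'}$;
\item[(c)] with $\kappa(P(\tau,p))\,y$ and $\kappa(P(\tau,p'))\,y$.
\end{enumerate}
In cases (a) and (b), all the windows of $\psi$ lie in the common part. Indeed,
no block contains a $z$-edge. A window containing the first $\#$-edge would give
an occurrence of $\mc Ny$, and these occur only where $\chi_3$ has written them.
In case (c), the first windows become
\[ P(\tau,p)=y_p\,b_\tau\rho_\tau\qquad\text{and}\qquad
   P(\tau,p')=y_{p'}\,b_\tau\rho_\tau, \]
and the other windows lie in the common part. These two paths have the same
label, and $b_\tau$ begins with $s$. This proves (ii).
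\end{proof}

\section{Factor maps onto the minimal cover}\label{sec:right}

In this section we complete the construction (Theorem~\ref{thm:suff}) and obtain
the criterion (Theorem~\ref{thm:main}). We then translate it to cellular
automata (Corollary~\ref{cor:ca}). Ashley's theorem prescribes a map on a
subshift, and continuity then controls it only near that subshift.
Lemma~\ref{lem:right} keeps two paths with the same label near such a subshift
until long after they have merged.

We keep the notation of Section~\ref{sec:left}. Let $W\subseteq\Sigma^+$ be the
SFT defined by three rules: there is no $z$-edge, no $\#$-edge is preceded by
$\ell$ plain edges, and each visit to $h$ is followed by a return from $S$. Its
points are of three kinds:
\begin{itemize}
\item plain paths;
\item concatenations of elements of $S$;
\item left-infinite plain paths followed by a $y$-edge and then by elements of
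$S$.
\end{itemize}
The return $s$ does not occur in $W$, so $W$ is a proper subshift of $\Sigma'$.

\begin{lemma}\label{lem:right}
For every $R$ there is a factor map $\theta:\Sigma'\to\Sigma'$ with the
following property. Let $\alpha\neq\alpha'$ in $\Sigma$ have the same label and
not be plain. Then there are an integer $i$ and points $w,w'\in W$ with the same
label such that $\theta\Psi(\alpha)$ and $\theta\Psi(\alpha')$ agree with $w$
and $w'$ respectively on $(-\infty,i+2R)$, and with each other on $[i,\infty)$.
\end{lemma}

\begin{proof}
Let $V$ bound the lengths of the paths in $\mc F$, and put $E=K+m+\ell+V$. An
\emph{exit} is a word of $\Sigma'$ of length $E$ that begins with a $\#$-edge, a
$z$-edge, or a $y$-edge followed by $s$. The label of an exit determines its
last $V$ edges, because they come after a visit to $h$. Fix $u_0\in S^*$ of
length at least $V$. As $\Sigma'$ is mixing, there is $E'$ such that every word
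$\eta$ of $\Sigma'$ of length $V$ ends a word $r_\eta$ of $\Sigma'$ of length
$E'$ that begins with $u_0$.

Let $\mc T_1$ be the family of words of $\Sigma'$ made of a plain path of length
$M$ followed by an exit. These words have $O(\beta^M)$ different labels. For
large $M\geq E+V$ we can therefore assign to these labels, injectively, words
$u\in S^*$ of length $M+E-m-E'>2R$. Suppose that a member of $\mc T_1$ starts at
$p$, that its label is assigned $u$, and that its last $V$ edges form $\eta$.
Its \emph{partner} is the path $y_p\,u\,r_\eta$, which has the same length and
endpoints. Distinct members have distinct partners, because $\Gamma^+$ is
right-resolving. Let $\mc T_2$ be the family of partners and
$\mc T=\mc T_1\cup\mc T_2$. We have:
\begin{itemize}
\item[$(*)$] If members of $\mc T$ start at positions $t<t'$ of a path, then
this path is not plain on $[t,t')$.
\end{itemize}
Otherwise the two members would have the same first non-plain edge. The one at
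$t$ would be in $\mc T_1$ and the one at $t'$ in $\mc T_2$. This edge would then
both begin an exit and be a $y$-edge followed by an element of $S$, which is
impossible.

For $x\in\Sigma'$, now call $t$ \emph{active} if $x$ is plain on $[t-2M,t)$ and
a member of $\mc T$ starts at $t$. By $(*)$, active positions are more than $2M$
apart, so the corresponding members are separated by at least $V$ edges. Let
$\theta(x)$ be obtained by replacing each of them by its partner. A subword of
$\theta(x)$ of length $V$ is a subword of $x$, of a member of $\mc T_1$, of some
$r_\eta$, or of a path that does not contain $s$. Hence $\theta(x)\in\Sigma'$.

We check that $\theta$ is right-closing, and so onto. Let $x\neq x'$ be
left-asymptotic with the same image. Their active positions differ. Let $t$ be
the first position that is active for only one of them, say for $x$. Then $x$
and $x'$ agree on $(-\infty,t)$, and the common image has a member of $\mc T$ at
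$t$. If $x'$ has no active position in $(t,t+M+E)$, then $x'$ itself has this
member at $t$, and $t$ is active for $x'$. If $t'$ is such a position, then the
image is plain on $[t,t')$ and has a member of $\mc T$ at $t'$, contrary to
$(*)$. Both cases are impossible.

Finally, let the first non-plain edges of $\Psi(\alpha)$ and $\Psi(\alpha')$
start at $t+M$. The two paths coincide after these edges. By
Lemma~\ref{lem:left}(ii), they have members of $\mc T_1$ with the same label at
$t$. So $t$ is active for both, and by $(*)$ no earlier position is. Later
active positions are preceded by $2M$ plain edges lying in the common part, so
they are common. The images under $\theta$ therefore consist of plain paths with
the same label, followed by $y_pu$ and $y_{p'}u$, and then by the same path.
Take $i=t+m$. Define $w$ and $w'$ by continuing these two rays, after $u$, with
the same sequence of elements of $S$.
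\end{proof}

\begin{theorem}\label{thm:suff}
Let $X$ be a mixing sofic shift satisfying \textup{(L)}, and let $Y$ be an SFT
which is the image of $\Sigma_R$ by a right-closing factor map. Then $X$ factors
onto $Y$ if and only if $\Per(X)\to\Per(Y)$.
\end{theorem}

\begin{proof}
The condition is clearly necessary, so assume it. The shift $Y$ is mixing and
has entropy $\log\lambda$. Let $Z$ be the subshift of labels of points of $W$.
Its entropy is less than $\log\lambda$. A point of $W$ has at most one $y$-edge,
so the periodic points of $Z$ are periodic points of the recoded $X$. By
Lemma~\ref{lem:closing} there is a right-closing map $Z\to Y$. Composed with the
labelling, which is right-resolving, it gives a right-closing map $W\to Y$ that
depends only on labels. Since $\Sigma'$ is conjugate to $\Sigma_R$,
Theorem~\ref{thm:ashley} extends this map to a factor map $\varphi:\Sigma'\to Y$.

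Let $R$ be a radius of $\varphi$, take $\theta$ from Lemma~\ref{lem:right}, and
put $\Phi=\varphi\theta\Psi$. This is a factor map from $\Sigma$ onto $Y$. Let
$\alpha\neq\alpha'$ have the same label. If they are plain, they lie in $W$ and
are fixed by $\Psi$ and $\theta$, so $\Phi(\alpha)=\Phi(\alpha')$. Otherwise,
with the notation of Lemma~\ref{lem:right}, both $\Phi(\alpha)$ and
$\Phi(\alpha')$ agree with $\varphi(w)=\varphi(w')$ on $(-\infty,i+R)$. They
also agree with each other on $[i+R,\infty)$, so they are again equal.

Thus $\Phi$ is constant on the fibres of the labelling $\Sigma\to X$. By
compactness it induces a factor map from $X$ onto $Y$.
\end{proof}

Corollary~\ref{cor:nec} and the case $Y=\Sigma_R$ together give the criterion.

\begin{theorem}\label{thm:main}
A mixing sofic shift $X$ factors onto its minimal right-resolving cover
$\Sigma_R$ if and only if it satisfies \textup{(L)} and
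$\Per(X)\to\Per(\Sigma_R)$.
\end{theorem}

Both conditions are decidable, the second because $\Sigma_R$ has all
sufficiently large periods.

\begin{cor}\label{cor:irred}
Let $X$ be a mixing sofic shift such that $\det(I-tA)$ is irreducible over $\Q$.
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $X$ has a factor of finite type with the same entropy;
\item[\textup{(ii)}] $X$ is weakly conjugate to an SFT;
\item[\textup{(iii)}] $X$ satisfies \textup{(L)} and $\Per(X)\to\Per(\Sigma_R)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is
clear. Let $Y$ be a factor as in (i). By Lemma~\ref{lem:divides} over $\Q$, the
non-constant polynomial $\det(I-tA_Y)$ divides $\det(I-tA)$, so the two are
equal. Then $Y$ and $\Sigma_R$ have the same periods, which gives
$\Per(X)\to\Per(\Sigma_R)$. Lemma~\ref{lem:divides} over the finite prime fields
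and Proposition~\ref{prop:fields} give (L).
\end{proof}

\begin{cor}\label{cor:ca}
A subshift is the limit set of a right-continuing \aev\ stable cellular
automaton if and only if it is a mixing sofic shift whose Fischer graph has a
self-loop and satisfies \textup{(L)}. This property of a sofic shift is
decidable.
\end{cor}

\begin{proof}
We use Theorem~\ref{thm:ballier}. A factor $X$ of a fullshift is mixing, sofic
and has a fixed point. If it factors onto $\Sigma_R$, then $\Sigma_R$ has a
fixed point, that is, the graph has a self-loop. Moreover (L) holds by
Theorem~\ref{thm:main}.

Conversely, a self-loop gives $\Per(X)\to\Per(\Sigma_R)$, so $X$ is weakly
conjugate to $\Sigma_R$. A mixing SFT with a fixed point is a factor of a
fullshift~\cite{boylelow}, hence so is $X$.
\end{proof}

\section{AFT shifts and $\beta$-shifts}\label{sec:ex}

In this section we verify (L) for two classes of shifts
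(Proposition~\ref{prop:classes}). We then show that Theorem~\ref{thm:main}
produces factor maps where no right-closing \aev\ map exists
(Corollary~\ref{cor:beta}). The \emph{follower set} of a state is the set of
words that can be read from it.

\begin{prop}\label{prop:classes}
A mixing sofic shift satisfies \textup{(L)} in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] it is AFT, that is, $\pi_R$ is left-closing;
\item[\textup{(ii)}] the states of its Fischer graph can be ordered so that no
follower set is contained in the union of the preceding ones.
\end{enumerate}
\end{prop}

\begin{proof}
(i) There is $n$ such that two paths with the same label and the same final
state agree except on their first $n$ edges. Let $w$ be a synchronizing word
that can be read from $p$. Let $u$ be a word of length $n$ that labels a path
ending in $p$. Every path labelled $uw$ is then at $p$ after reading $u$.
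Summing over these $u$ gives $A^ne_p=\sum_ud_{uw}\in D$.

(ii) For each state choose a word that can be read from it but from no earlier
state. Extend it to a synchronizing word with the same property. The vectors of
these words form a triangular matrix with ones on the diagonal, so $D=\Z^Q$.
\end{proof}

Case (i) recovers the result of Ashley quoted in the introduction. It also
recovers that of Maass, since the cover of an AFT factor of a fullshift has a
fixed point~\cite[Lemma~4.9]{maass}.

\begin{prop}\label{prop:norc}
Let $X$ be a mixing sofic shift which is not an SFT and whose follower sets in
the Fischer graph are totally ordered by inclusion. Then there is no
right-closing \aev\ factor map from $X$ onto an SFT.
\end{prop}

\begin{proof}
As $\pi_R$ is not injective, some word $w$ labels cycles at two distinct states
$p$ and $p'$. Say that the follower set of $p$ is strictly contained in that of
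$p'$. Let $f:X\to Y$ be right-closing \aev\ onto an SFT. It is right-continuing
with a retract, by \cite[Propositions~1.2 and~1.4]{ballier}.

Let $\xi$ and $\xi'$ be left-transitive rays labelling paths that end in $p$ and
$p'$. Let $\zeta$ be a ray that can be read from $p'$ but not from $p$. For
large $n$ consider
\[ x=\xi w^n.w^\infty\qquad\text{and}\qquad x'=\xi'w^n.w^n\zeta. \]
The points $f(x)$ and $f(x')$ agree on a long central interval. So the past of
$f(x)$ followed by the future of $f(x')$ is a point of $Y$. It has a preimage
$\tilde x$ that agrees with $x$ up to the position $n|w|/2$.

The future of $\tilde x$ can be read from $p$, hence from $p'$. The past of $x'$
followed by this future is therefore a point of $X$, and its image is $f(x')$.
As $f$ is right-closing \aev, this point is $x'$. So $w^n\zeta$ can be read from
$p$, and hence so can $\zeta$, a contradiction.
\end{proof}

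In the Fischer graph of a sofic $\beta$-shift the follower sets are given by
lexicographic upper bounds, so they are totally ordered. The digit $0$ labels a
self-loop; see~\cite{blanchard}. We obtain:

\begin{cor}\label{cor:beta}
Every sofic $\beta$-shift is weakly conjugate to its minimal right-resolving
cover and is the limit set of a stable cellular automaton. If it is not an SFT,
then it has no right-closing \aev\ factor map onto this cover. In that case it
is not the limit set of any stable cellular automaton that is right-closing
\aev\ on its limit set.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:classes}(ii), Theorem~\ref{thm:main},
Corollary~\ref{cor:ca} and Proposition~\ref{prop:norc}. An automaton as in the
last assertion would give a right-closing \aev\ factor map onto the cover, by
\cite[Corollary~2.3 and Proposition~1.3]{ballier}.
\end{proof}

A small example is $\beta=(3+\sqrt5)/2$. It is the subshift of $\{0,1,2\}^\Z$ in
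which the words $21^n2$, $n\geq0$, are forbidden. It is invariant under
reversal, so it has no left-closing \aev\ factor map onto an SFT either.

Corollary~\ref{cor:beta} gives negative answers to three questions
of~\cite{ballier}:
\begin{itemize}
\item whether every stable limit set can be obtained with a right-closing \aev\
dynamics on it (Question~2, first half);
\item whether a factor map onto the minimal cover can be chosen right-closing
\aev\ (Question~4);
\item whether weakly conjugate irreducible sofic shifts are weakly conjugate by
such maps (Question~5).
\end{itemize}

\section{Conclusions and questions}

Whether a mixing sofic shift factors onto its minimal right-resolving cover is
decided by its periodic points and by the action of $A$ on $\Z^Q/D$. Reversing
time gives a criterion for the minimal left-resolving cover, and with it a
second decidable family of stable limit sets.

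The two conditions in Theorem~\ref{thm:main} are independent. The shift of
\cite[Figure~3]{ballier} has $D=\Z^Q$ and fails only the condition on periodic
points. For the opposite case take three states $1,2,3$, each with a self-loop
labelled $0$, and an edge labelled $j$ from $i$ to $j$ whenever $i\neq j$. The
cover is conjugate to the full $3$-shift, and $D$ consists of the vectors with
even sum. The matrix $A$ acts as the identity on $\Z^3/D\cong\Z/2\Z$, so (L)
fails, and it fails only in characteristic~$2$.

Theorem~\ref{thm:suff} also applies to other targets. An irreducible SFT of
entropy $\log n$ has a right-closing factor map onto the full
$n$-shift~\cite{marcus}. So every mixing sofic shift of entropy $\log n$ that
satisfies (L) factors onto the full $n$-shift. The examples of~\cite{tw} show
that some hypothesis is needed here.

Our construction needs a cover that is closing on one side, because it relies on
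Ashley's theorem. A description of all the sofic shifts that are weakly
conjugate to an SFT would have to deal with arbitrary covers, for which
Lemma~\ref{lem:divides} still gives a necessary condition.

\begin{question}
Let $\Sigma$ be a mixing SFT with adjacency matrix $A_\Sigma$, and let $X$ be a
factor of $\Sigma$ with the same entropy. Suppose that $\Per(X)\to\Per(\Sigma)$
and that $c_F(t)=\det(I-tA_\Sigma)$ for every prime field $F$. Does $X$ factor
onto $\Sigma$?
\end{question}

By Corollary~\ref{cor:beta}, the right-closing class of
\cite[Corollary~2.3]{ballier} is strictly smaller than the class described in
Corollary~\ref{cor:ca}.

\begin{question}
Is there a criterion like \textup{(L)} for the existence of a right-closing
\aev\ factor map from a mixing sofic shift onto its minimal right-resolving
cover?
\end{question}

\end{document}
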